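\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\CI}{\mathcal I}
\newcommand{\CP}{\mathcal P}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\CM}{\mathcal M}
\newcommand{\CL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Periodic solutions in opinion formation]{Bounded confidence equations for opinion formation, periodic solutions and failure of the trend to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fokker--Planck equation of opinion formation need not relax to equilibrium, even when the compromise is symmetric and its intensity is a nonincreasing function of the distance between opinions. For a suitable smooth bounded confidence function and every sufficiently weak noise, the equation has time-periodic solutions, and an open set of initial data oscillates forever, with an amplitude bounded below independently of the noise. Hence no general $H$-theorem holds, either for this equation or for the underlying Boltzmann-type model. The proof rests on a rigorous reduction of the exponentially slow dynamics of two opinion clusters to a differential inclusion in the plane.
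\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the kinetic description of opinion formation proposed by Toscani \cite{Tos06}, every agent carries an opinion in the interval $\CI=(-1,1)$ and changes it through two mechanisms: compromise with other agents, and random self-thinking. When the intensity of the compromise depends on the distance between the two opinions, the opinion density $v(t,y)$ obeys the nonlinear Fokker--Planck equation
\begin{equation}\label{FP}
\frac{\partial v}{\partial t}=\frac\lambda2\frac{\partial^2}{\partial y^2}\left((1-y^2)v\right)
+\frac{\partial}{\partial y}\left(v\int_\CI P(|y-z|)(y-z)\,v(t,z)\,dz\right)
\end{equation}
with no-flux boundary conditions. Here $\lambda>0$ and $P\ge0$. The mass and the mean opinion $m$ are conserved. Usually $P$ is nonincreasing, and in the \emph{bounded confidence} models, which go back to \cite{DNAW,HK}, it vanishes beyond a threshold $\Delta$. Equations of this form are a standard tool of the subject (cf.\ \cite{DMPW,PT13,PZ} and the recent survey \cite{EGN}).

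Equation \eqref{FP} comes from binary encounters. An agent with opinion $y$ who meets an agent with opinion $z$ adopts the opinion
\begin{equation}\label{binary}
y'=y+\gamma P(|y-z|)(z-y)+\sqrt{\gamma\lambda}\,D_\gamma(y)\,\eta ,
\end{equation}
and the partner follows the same rule. Here $0<\gamma<1/2$, $P\le1$, and we let $\eta=\pm1$ with equal probability. The function
\[
D_\gamma(y)=\min\left\{\sqrt{1-y^2},\ (1-\gamma)(1-|y|)/\sqrt{\gamma\lambda}\right\}
\]
makes extreme opinions less volatile than moderate ones, and its truncation ensures $|y'|\le1$. The corresponding Boltzmann-type equation has the weak form
\begin{equation}\label{Bol}
\frac d{dt}\int\psi\,df_t=\frac1\gamma\iint\langle\psi(y')-\psi(y)\rangle\,f_t(dy)f_t(dz),
\end{equation}
where $\langle\cdot\rangle$ is the average over $\eta$. It turns into \eqref{FP} in the quasi-invariant limit $\gamma\to0$.

The basic question about these models is whether, and how fast, the distribution of opinions settles down. For $P\equiv1$ the answer is well understood. Equation \eqref{FP} is then linear, of Wright--Fisher type, and its steady state is a Beta density. Exponential convergence was proved by Epstein and Mazzeo \cite{EM10}. Furioli, Pulvirenti, Terraneo and Toscani \cite{FPTT17,FPTT19} obtained explicit rates by the entropy method, in \cite{FPTT19} by means of a weighted logarithmic Sobolev inequality. Related results are in \cite{Sta,AT}.

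For nonconstant $P$, two neighboring problems suggest that an entropy should still exist. Without noise the variance decreases, and opinions freeze into clusters (cf.\ \cite{GGL}). If the coefficient $1-y^2$ is replaced by a constant, the equation is the gradient flow of a free energy. There may be phase transitions and many steady states, but there are no periodic solutions (cf.\ \cite{CGPS,CJS}). For equation \eqref{FP} itself neither argument applies. To our knowledge, it was not known whether its solutions always converge.

In this paper we show that they do not. We construct a smooth, nonincreasing, compactly supported $P$ such that, for \emph{all} sufficiently small $\lambda$, equation \eqref{FP} has time-periodic solutions. Moreover, for an open set of initial data,
\[
\limsup_{t\to\infty}\int_0^1v(t,y)\,dy-\liminf_{t\to\infty}\int_0^1v(t,y)\,dy\ge c,
\]
with $c>0$ independent of $\lambda$. Thus the entropy method cannot be extended to the class of bounded confidence models. The oscillations persist for the Boltzmann-type equation \eqref{Bol}, and for strictly positive functions close to $P$.

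The solutions describe two parties, whose sizes swing back and forth. A party loses members by rare fluctuations, and does so more easily when it is close to the center, where self-thinking is strongest. Since the mean is conserved, every transfer of members also displaces the parties. In our example the more moderate party loses members first, and this narrows the distance between the two. They then begin to attract each other through their tails, and both move towards the center. The move weakens the more extreme party faster than its rival. The flow of members is reversed, the distance grows, and eventually the process starts again.

Periodic behavior is known in other mean-field models, starting from the work of Scheutzow \cite{Sch}. It can be produced by a dissipative field \cite{CDF}, by excitable individual dynamics \cite{LP}, or, in opinion formation, by a coupling with a replicator equation \cite{APR}. In \eqref{FP} the agents are identical, have a single scalar state, and interact by reciprocal attractive forces, with no external input.

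The work closest to ours in its picture of the dynamics is that of Gerber, Gvalani, Hairer, Pavliotis and Schlichting \cite{GGHPS}. For constant diffusion they derive, heuristically, a model for the exponentially slow exchange of mass between clusters. A related interplay between exchange and migration occurs for droplets \cite{GORS}. We prove a reduction theorem which accounts for the exchange of mass, for the displacement it causes, and for the attraction between the tails. The exponents which appear in it are those of the Freidlin--Wentzell theory \cite{FW}.

The paper is organized as follows. Section \ref{sol} collects standard facts about solutions, and Section \ref{main} contains the main results. The reduction theorem is proved in Section \ref{red}. In Section \ref{cyc} we find a cycle of the reduced dynamics and complete the proofs. Section \ref{mono} treats a class of compromise functions for which convergence does hold, and Section \ref{concl} lists some open questions.

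\section{Existence and first properties of solutions}\label{sol}

Let $\CP$ be the set of probability measures on $\bar\CI=[-1,1]$ with the weak topology. It is convex and compact, and it is metrized by the Wasserstein distance $W_1$. We set
\[
\eps=\frac\lambda2,\qquad a(y)=\eps(1-y^2),\qquad h(y)=\frac1{1-y^2},
\]
\[
K(r)=rP(|r|),\qquad b[v](y)=-\int K(y-z)\,v(dz).
\]
A \emph{solution} of \eqref{FP} is a continuous curve $(v_t)_{t\ge0}$ in $\CP$ such that, for all $\psi\in C^2(\bar\CI)$,
\begin{equation}\label{weak}
\frac d{dt}\int\psi\,dv_t=\int\CL_t\psi\,dv_t,\qquad \CL_t\psi=a\psi''+b[v_t]\psi'.
\end{equation}
No condition is imposed on $\psi$ at $\pm1$; this expresses the boundary conditions. Since $K$ is odd, \eqref{weak} can be written as
\begin{equation}\label{sym}
\frac d{dt}\int\psi\,dv_t=\int a\psi''\,dv_t+\iint_{y<z}\left(\psi'(y)-\psi'(z)\right)K(z-y)\,v_t(dy)v_t(dz).
\end{equation}
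In particular the mean is conserved. The next statement is a standard consequence of the theory of one-dimensional diffusions.

\begin{thm}\label{wp}
Let $P\ge0$ be Lipschitz continuous. Every $v_0\in\CP$ gives rise to a unique solution $v_t=Q_tv_0$, which is jointly continuous in $(t,v_0)$. If $\tilde Q_t$ corresponds to another such function $\tilde P$, then
\begin{equation}\label{dep}
W_1(Q_tv_0,\tilde Q_tv_0)\le Cte^{Ct}\|P-\tilde P\|_{L^\infty(0,2)},
\end{equation}
where $C$ depends only on $P$. If $K$ is smooth, the restriction of $v_t$ to $\CI$ has a smooth density for $t>0$. If in addition $\inf_t|b[v_t](\pm1)|>0$, this density is positive and has mass one.
\end{thm}

\begin{proof}
Consider the equation $dZ_t=b_t(Z_t)\,dt+\sqrt{\lambda(1-Z_t^2)}\,d\mathrm w_t$, where $\mathrm w$ is a Brownian motion and $b_t$ is Lipschitz with $b_t(1)\le0\le b_t(-1)$. By the Yamada--Watanabe theorem \cite[Ch.~IV]{IW} it has a unique solution, which stays in $\bar\CI$. The proof of that theorem also gives, for two solutions with the same noise,
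\begin{equation}\label{YW}
\frac d{dt}\mathbb E|Z_t-\tilde Z_t|=\mathbb E\left[\sgn(Z_t-\tilde Z_t)\left(b_t(Z_t)-\tilde b_t(\tilde Z_t)\right)\right].
\end{equation}
Every solution of \eqref{weak} is the law of such a process, with $b_t=b[v_t]$, by the superposition principle \cite{Fig}. Since $\|b[v]-b[\tilde v]\|_\infty\le CW_1(v,\tilde v)$, Gronwall's lemma and Picard iteration give existence, uniqueness, continuity and \eqref{dep}.

Smoothness in $\CI$ is interior parabolic regularity. If $b[v_t](1)\le-c<0$, then $b[v_t](y)\le-c+C(1-y)$ with $C>c$. By comparison \cite[Ch.~VI]{IW}, $Z_t$ lies below the Wright--Fisher diffusion with this affine drift, whose law has a density for $t>0$ \cite{EM10}. Hence $v_t(\{1\})=0$, and likewise $v_t(\{-1\})=0$. Positivity follows from the strong maximum principle.
\end{proof}

When $K$ is smooth we may therefore use in \eqref{weak} test functions which are $C^1$ and piecewise $C^2$, with break points in $\CI$. As usual, smooth dependence on time is allowed as well.

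\section{Periodic solutions and large time behavior}\label{main}

We say that $P\in C^\infty([0,\infty))$ is a \emph{bounded confidence function with threshold $\Delta$} if it is nonincreasing, constant near the origin, positive on $[0,\Delta)$ and zero on $[\Delta,\infty)$. Our main result is the following.

\begin{thm}\label{T1}
There exist a bounded confidence function $P$ with $P(0)=1$, an interval $\CM\subset\CI$ of positive length, and constants $\lambda_0,c>0$ such that the following holds for every $0<\lambda<\lambda_0$.
\begin{enumerate}[1)]
\item For every $m\in\CM$, equation \eqref{FP} has a time-periodic solution with mean $m$, which is a smooth positive probability density on $\CI$ and satisfies
\[
\max_t v_t([0,1])-\min_t v_t([0,1])\ge c .
\]
Its minimal period lies between $e^{c/\lambda}$ and $e^{1/(c\lambda)}$.
\item There is a nonempty open set $\mathcal U\subset\CP$ such that every solution with $v_0\in\mathcal U$ satisfies
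\[
\limsup_{t\to\infty}v_t([0,1])-\liminf_{t\to\infty}v_t([0,1])\ge c
\]
and has no weak limit as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
Up to normalization, $P$ is a smoothed sum of two classical bounded confidence kernels,
$\mathbf 1_{[0,\vt]}+\frac12\vt^3\,\mathbf 1_{[0,\Delta]}$,
with $\vt$ small and $0.55<\Delta<0.6$. It does not depend on $\lambda$. The set $\mathcal U$ is weakly open, so it contains a nonempty $L^1$-open set of probability densities.
\end{rem}

\begin{rem}
A functional which is nonincreasing along solutions is constant on every periodic orbit. For this $P$, therefore, equation \eqref{FP} has no Lyapunov functional that decreases strictly along all nonstationary solutions.
\end{rem}

The phenomenon depends neither on the vanishing of $P$ nor on the quasi-invariant limit.

\begin{thm}\label{T2}
Let $P$, $\CM$, $\lambda<\lambda_0$ and $\mathcal U$ be as constructed in Theorem \ref{T1}. Consider either
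\begin{enumerate}[1)]
\item equation \eqref{FP} with a Lipschitz function $\tilde P\ge0$ sufficiently close to $P$ in $L^\infty(0,2)$, for instance a strictly positive and strictly decreasing one; or
\item the Boltzmann-type equation \eqref{Bol}, with $\gamma$ sufficiently small.
\end{enumerate}
Then for every $m\in\CM$ there is a nonconstant periodic solution in $\CP$ with mean $m$, and no solution starting in $\mathcal U$ has a weak limit as $t\to\infty$.
\end{thm}

Both theorems are proved at the end of Section \ref{cyc}. Multiplying $P$ and $\lambda$ by the same constant only changes the unit of time. Until then we may therefore drop the normalization $P(0)=1$.

\section{Two-party states and their reduced dynamics}\label{red}

In this section $P$ is any bounded confidence function with threshold $\Delta$. Fix a smooth nondecreasing function $\chi$, equal to $0$ for $y\le-1/10$ and to $1$ for $y\ge1/10$. The \emph{state} of $v\in\CP$ consists of its mean $m$ and of the pair
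\[
\xi(v)=(M,N)=\left(\int\chi\,dv,\ \int y\chi\,dv\right).
\]
The mean is conserved, and we omit it from the notation. A state determines the masses and the positions of two parties,
\[
m_1=1-M,\qquad m_2=M,\qquad x_1=\frac{m-N}{1-M},\qquad x_2=\frac NM .
\]
We put $\nu_\xi=m_1\delta_{x_1}+m_2\delta_{x_2}$, $b_\xi=b[\nu_\xi]$, and
\[
e_1=x_1+\Delta,\qquad e_2=x_2-\Delta,\qquad g=e_2-e_1,\qquad B=\left[x_1+\tfrac\Delta2,\,x_2-\tfrac\Delta2\right].
\]
If $g>0$, the drift $b_\xi$ vanishes on the \emph{gap} $[e_1,e_2]$. The costs of reaching a point $y\in[x_1,x_2]$ from the two parties are
\[
S_1(y)=m_1\int_{x_1}^yK(s-x_1)h(s)\,ds,\qquad S_2(y)=m_2\int_y^{x_2}K(x_2-s)h(s)\,ds .
\]
Let $S=S_\xi$ be equal to $\min(S_1,S_2)$ on $[x_1,x_2]$ and to zero elsewhere. We call a state \emph{admissible} if
\begin{equation}\label{adm}
\begin{gathered}
0<M<1,\qquad x_1-\Delta<-1<x_1,\qquad x_2<1<x_2+\Delta,\qquad 0<g<\Delta,\\
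[-\tfrac1{10},\tfrac1{10}]\subset\operatorname{int}B,\qquad \tfrac12<S<1\ \text{ on }B .
\end{gathered}
\end{equation}
These conditions are open.

Three mechanisms can change an admissible state. An agent can leave the first party and enter the range of the second at $e_2$. An agent can leave the second party and enter the range of the first at $e_1$. Finally, two agents from different parties can come within distance $\Delta$ and attract each other. We attach to these mechanisms three exponents and three vectors in the $(M,N)$-plane:
\begin{gather*}
E_1=S_1(e_1),\qquad E_2=S_2(e_2),\\
E_3=\min\left\{S_1(y)+S_2(z):\ x_1\le y\le e_1,\ e_2\le z\le x_2,\ z-y\le\Delta\right\},\\
V_1=(1,e_2),\qquad V_2=(-1,-e_1),\qquad V_3=(0,-1).
\end{gather*}
Let $\bar E=\min(E_1,E_2)$ and $E=\min(E_1,E_2,E_3)$. The index $j$ is \emph{active} if $E_j=E$, and a state is \emph{triple} if all three indices are active. Any two of the vectors $V_j$ are linearly independent. Note that $S$ increases from $0$ to $\bar E$, equals $\bar E$ on an interval $J_0\supset[e_1,e_2]$, and then decreases to $0$.

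A \emph{reduced path} is a Lipschitz curve $\xi(s)$ of admissible states, with constant mean, such that
\begin{equation}\label{incl}
\xi'(s)\in\operatorname{conv}\left\{V_j(\xi(s)):\ j\text{ is active at }\xi(s)\right\}\quad\text{for a.e. }s.
\end{equation}

Let $q_\xi(y)=(1-\chi(y))(y-x_1)^2+\chi(y)(y-x_2)^2$. We say that $v\in\CP$ is \emph{confined} if its state $\xi$ is admissible and
\begin{equation}\label{conf}
\int q_\xi\,dv\le\sqrt\eps,\qquad \int e^{S_\xi/\eps}\,dv\le\exp(\eps^{-3/4}).
\end{equation}
It is \emph{strictly confined} if both inequalities are strict. The measure $\nu_\xi$ has state $\xi$ and is strictly confined. We shall observe solutions at multiples of the time
\[
\tau=e^{1/(2\eps)} .
\]

\begin{thm}\label{T3}
Let $\CK$ be a compact set of admissible states, none of which is triple. For a sequence $\eps\to0$, let $v_0^\eps$ be confined measures whose states lie in $\CK$ and converge. Join the points $\xi(v^\eps_{n\tau})$, $n=0,1,\dots$, by segments, up to the first point outside $\CK$, and parametrize this polygon by arc length. Then the lengths of the segments lie between $c/\tau$ and $e^{-c/\eps}$, with $c=c(\CK)>0$, for $\eps$ small. Every locally uniform limit of the polygons is a reduced path, after a bi-Lipschitz change of parameter with constants depending only on $\CK$.
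\end{thm}

The proof requires three lemmas. The letters $c,C$ denote positive constants which do not depend on $\eps$. The first lemma shows that confinement propagates.

\begin{lem}\label{L1}
Let $\CK$ be a compact set of admissible states and let $\eps$ be small. If $v_0$ is confined, with state $\xi\in\CK$, then for $0\le t\le\tau$
\begin{gather*}
|\xi(v_t)-\xi|\le e^{-c/\eps},\qquad \|b[v_t]-b_\xi\|_\infty\le\eps^{1/3},\\
\int q_\xi\,dv_t\le2\sqrt\eps,\qquad \int e^{S_\xi/\eps}\,dv_t\le\exp(2\eps^{-3/4}).
\end{gather*}
For $\tau/2\le t\le\tau$ the measure $v_t$ is strictly confined.
\end{lem}

\begin{proof}
Write $S=S_\xi$, $q=q_\xi$ and $\omega=\eps^{1/3}$. The positions attached to a measure $v$ are the barycenters of $(1-\chi)v$ and $\chi v$. Hence Taylor's formula gives
\begin{equation}\label{taylor}
\|b[v]-b_{\xi(v)}\|_\infty\le C\int q_{\xi(v)}\,dv,\qquad\text{and}\qquad \int q_{\xi(v)}\,dv\le\int q\,dv .
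\end{equation}
In particular $\|b[v_0]-b_\xi\|_\infty<\omega$. Let $[0,t_*]$ be the largest subinterval of $[0,\tau]$ on which $\|b[v_t]-b_\xi\|_\infty\le\omega$. We work on this interval.

\emph{Step 1: the tails.} Let $z$ be the midpoint of the gap, and set on $[x_1,x_2]$
\[
U(y)=S(y)+2\omega|y-z|\max_{[x_1,x_2]}h,\qquad p(y)=(y-x_1)(z-y)(x_2-y).
\]
Define $\Phi=0$ outside $(x_1,x_2)$, and
\[
\Phi'=c_-\,p\,e^{U/\eps}\ \text{ on }[x_1,z],\qquad \Phi'=c_+\,p\,e^{U/\eps}\ \text{ on }[z,x_2].
\]
The constants $c_\pm>0$ are chosen so that both pieces take the value $e^{\bar E/\eps}$ at $z$. Then $\Phi$ is $C^1$ and piecewise $C^2$.

Let $G$ stand for any quantity of the form $\exp(C\eps^{-2/3})$; it absorbs powers of $1/\eps$. We have $S\le U\le S+C\omega$, and $S=\bar E$ on the gap, so $G^{-1}\le c_\pm\le G$. Moreover
\begin{equation}\label{PhiS}
\Phi\le Ge^{S/\eps},\qquad e^{S/\eps}\le G(1+\Phi).
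\end{equation}
The first bound holds because $S$ is monotone on each side of $z$. For the second, if $x_1+\eps\le y\le z$, we integrate $\Phi'$ over $[y-\eps,y]$, where $S\ge S(y)-C\eps$ and $\int p\ge c\eps^2$. The other side is symmetric, and the bound is trivial within distance $\eps$ of $x_1$ or $x_2$.

By the definition of $S$, we have $S'\le-b_\xi h$ on $(x_1,z)$ and $S'\ge-b_\xi h$ on $(z,x_2)$. Consequently
\[
\CL_t\Phi=c_\pm e^{U/\eps}\left[ap'+p\left(U'/h+b[v_t]\right)\right]\le c_\pm e^{U/\eps}\left[ap'-\omega|p|\right].
\]
At distance at least $\sqrt\eps$ from $x_1$ and $x_2$, the last bracket is at most $-c\eps$. Indeed, $p'\le-c$ near $z$, while $\omega|p|\ge c\eps^{5/6}$ elsewhere. Within distance $\sqrt\eps$ of $x_1$ or $x_2$ we have $S\le C\eps$, so that $\Phi\le G$ and $\CL_t\Phi\le G$. Thus $\CL_t\Phi\le G-\Phi/G$ on $\bar\CI$. By \eqref{weak} and \eqref{PhiS},
\begin{equation}\label{tail}
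\int e^{S/\eps}\,dv_t\le G+Ge^{-t/G}\exp(\eps^{-3/4})\le\exp(2\eps^{-3/4}).
\end{equation}
Since $\min_BS>1/2$, it follows that
\begin{equation}\label{vB}
v_t(B)\le\tau^{-1}e^{-c/\eps}.
\end{equation}

\emph{Step 2: the state.} Apply \eqref{sym} to $\psi=\chi$ and to $\psi=y\chi$. In both cases $\psi''$ is supported in $B$. A pair $y<z$ contributes only if $[y,z]$ meets $B$ and $z-y<\Delta$. As $B$ is longer than $\Delta$, one of the two points then lies in $B$. So $|\frac d{dt}\xi(v_t)|\le Cv_t(B)$, and \eqref{vB} gives $|\xi(v_t)-\xi|\le e^{-c/\eps}$.

\emph{Step 3: the width of the parties.} To the left of $B$ we have $q=(y-x_1)^2$, and $|y-x_1|\le\Delta-c$ by \eqref{adm}. Hence $(y-x_1)b_\xi(y)\le-cq$ there, and $\CL_tq\le-cq+C(\eps+\omega^2)$. The same holds to the right of $B$. Using \eqref{vB} on $B$, we obtain
\begin{equation}\label{width}
\int q\,dv_t\le e^{-ct}\sqrt\eps+C\eps^{2/3}.
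\end{equation}

By \eqref{taylor}, \eqref{width} and Step 2, $\|b[v_t]-b_\xi\|_\infty\le C\sqrt\eps<\omega$ on $[0,t_*]$. Therefore $t_*=\tau$, and the four estimates are proved. Finally, $\|S_{\xi(v_t)}-S\|_\infty\le Ce^{-c/\eps}$. For $t\ge\tau/2$, by \eqref{taylor}, \eqref{tail} and \eqref{width}, the two integrals in \eqref{conf} for the measure $v_t$ are thus bounded by $C\eps^{2/3}$ and by $G$. This is strict confinement.
\end{proof}

In the next two lemmas $\eps\to0$ along a sequence, and $v_0=v_0^\eps$ are confined measures whose states converge to an admissible state $\xi$. The quantities $S$, $E_j$, $e_i$ and so on refer to $\xi$. By Lemma \ref{L1}, we have $v_t\to\nu_\xi$ and $\|b[v_t]-b_\xi\|_\infty\to0$, and
\begin{equation}\label{upper}
\int e^{S/\eps}\,dv_t\le e^{o(1)/\eps},
\end{equation}
all uniformly for $0\le t\le\tau$. We need a matching lower bound.

\begin{lem}\label{L2}
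Let $y_0\in(x_1,e_2]$ and $\rho>0$. Then, uniformly for $\tau/2\le t\le\tau$,
\[
v_t([y_0-\rho,y_0+\rho])\ge e^{-(S_1(y_0)+o(1))/\eps}.
\]
The same holds with $S_2$ in place of $S_1$ if $y_0\in[e_1,x_2)$.
\end{lem}

\begin{proof}
Fix $\delta>0$, and let $z(s)$ solve $z'=\delta-b_\xi(z)$, $z(0)=x_1$. Since $b_\xi\le0$ on $[x_1,e_2]$, it reaches $y_0$ at a time $s_0\le2/\delta$. Put $p(s)=\frac12h(z)(z'-b_\xi(z))$. Then
\begin{equation}\label{action}
\int_0^{s_0}\frac{p^2}{h(z)}\,ds=\int_{x_1}^{y_0}\frac{(2|b_\xi|+\delta)^2}{4(|b_\xi|+\delta)}\,h\,dy\le S_1(y_0)+C\delta .
\end{equation}
Let $\zeta(r)=\cos^4(\pi r/2)$ for $|r|\le1$, and $\zeta=0$ elsewhere. On $(-1,1)$ one has $\zeta''=\frac34\zeta'^2/\zeta-\pi^2\zeta$. We may take $\rho$ as small as we wish. Set
\[
\psi(s,y)=e^{p(s)(y-z(s))/\eps}\,\zeta\left(\frac{y-z(s)}\rho\right).
\]
A direct computation, with $b=b[v_{t-s_0+s}]$, gives
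\begin{align*}
e^{-p(y-z)/\eps}(\partial_s+\CL_{t-s_0+s})\psi
={}&\frac\zeta\eps\left(p'(y-z)-pz'+\frac{p^2}{h(y)}+bp\right)\\
&+\frac{\zeta'}\rho\left(\frac{2p}{h(y)}+b-z'\right)+\frac{a\zeta''}{\rho^2}.
\end{align*}
For small $\eps$, on the support of $\psi$, the first parenthesis is $-p^2/h(z)+O(\rho)$ and the second is $O(\rho)$. Young's inequality absorbs the term containing $\zeta'$ into the positive part $\frac34a\zeta'^2/(\rho^2\zeta)$ of the last term. We get
\[
(\partial_s+\CL_{t-s_0+s})\psi\ge-\frac1\eps\left(\frac{p^2}{h(z)}+C_\delta\,\rho\right)\psi .
\]
Now integrate against $v_{t-s_0+s}$ for $0\le s\le s_0$. At $s=0$ the mass within distance $\rho/2$ of $x_1$ is at least $m_1/2$. By \eqref{action},
\[
\eps\log v_t([y_0-\rho,y_0+\rho])\ge-S_1(y_0)-C\delta-C_\delta\,\rho-o(1).
\]
The left side increases with $\rho$, so we may let first $\rho$ and then $\delta$ tend to zero on the right. The second statement is symmetric.
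\end{proof}

Estimates on the exponential scale do not give the velocity of the state. The next lemma shows that they do determine its direction. The idea is to choose test functions for which all the leading terms in \eqref{sym} have the same sign.

\begin{lem}\label{L3}
Let $\ell(M,N)=\alpha M+\beta N$ satisfy $\ell(V_j)>0$ for every index $j$ which is active at $\xi$. If $\xi$ is not triple, then for $\eps$ small
\[
\ell\left(\xi(v_\tau)-\xi(v_0)\right)\ge1/\tau .
\]
\end{lem}

\begin{proof}
Let $L(y)=\alpha+\beta y$, so that
\[
\ell(V_1)=L(e_2),\qquad \ell(V_2)=-L(e_1),\qquad \ell(V_3)=-\beta .
\]
Call a quantity \emph{negligible} if it is $O(e^{-(E+c)/\eps})$ for some $c>0$, uniformly on $[0,\tau]$. We shall find an interval $J\subset J_0\cap B$ and a function $\psi$, bounded uniformly in $\eps$, equal to $0$ to the left of $J$ and to $L$ to the right of $J$, such that
\begin{equation}\label{goal}
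\frac d{dt}\int\psi\,dv_t\ge e^{-(E+o(1))/\eps}\,\mathbf 1_{\{t\ge\tau/2\}}-\text{negligible terms}.
\end{equation}
This suffices. Since $E<1$, the increment of $\int\psi\,dv_t$ over $[0,\tau]$ is then at least $e^{(1/2-E-o(1))/\eps}\ge2/\tau$. The function $\psi-L\chi$ is bounded and supported in $B$, so $\int\psi\,dv_t=\ell(\xi(v_t))+o(1/\tau)$ by \eqref{vB}.

By \eqref{upper}, the $v_t\otimes v_t$-measure of a set of pairs on which $S(y)+S(z)\ge E+c$ is negligible. Fix $\rho>0$, and consider the pairs such that
\begin{equation}\label{pairs}
x_1+\rho/2\le y<z\le x_2-\rho/2,\qquad z-y\le\Delta,\qquad [y,z]\cap J_0\ne\emptyset .
\end{equation}
If $y$ or $z$ lies in $J_0$, then $S(y)+S(z)\ge\bar E+c(\rho)$. Otherwise $y$ and $z$ lie on opposite sides of $J_0$, and $S(y)+S(z)=S_1(y)+S_2(z)\ge E_3$. Thus:
\begin{quote}
$(*)$ The pairs \eqref{pairs} with a point in $J_0$ have negligible measure. If $3$ is not active, all the pairs \eqref{pairs} have negligible measure.
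\end{quote}

\emph{Case 1: the active indices are $1$ and $2$.} Then $\beta>0$, and $L$ vanishes at a point $z_0\in(e_1,e_2)$. Take $\psi''\ge0$ smooth, symmetric about $z_0$, with integral $\beta$, and supported in an interval $J\subset[e_1+\rho,e_2-\rho]$. The first term in \eqref{sym} is nonnegative, and by Lemma \ref{L2} it is at least $e^{-(E+o(1))/\eps}$ for $t\ge\tau/2$. Every pair which contributes to the second term satisfies \eqref{pairs}, so this term is negligible by $(*)$.

\emph{Case 2: only $3$ is active.} Then $\beta<0$ and $E=E_3<\bar E$. Take any smooth $\psi$ of the required form, with $J$ a compact subinterval of $(e_1,e_2)$. Since $v_t(J)$ is negligible, the right side of \eqref{sym} reduces to $-\beta\iint K(z-y)\,dv_t\,dv_t\ge0$, the integral being taken over the pairs on opposite sides of $J$. Take a pair which realizes $E_3$, and move its two points slightly towards each other, so that $K(z-y)>0$. Lemma \ref{L2}, applied at both points, gives \eqref{goal}, because the displacement is arbitrarily small.

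\emph{Case 3: $1$ is active and $2$ is not.} Then $E=E_1<E_2$ and $L(e_2)>0$. Choose $\rho<g/4$ so small that $J=[e_2-2\rho,e_2+3\rho]\subset J_0\cap B$. This is possible because $S_2(e_2)>\bar E$. Let
\[
k=\frac{m_2}2\min\left\{K(x_2-y):\ e_2+\rho\le y\le e_2+3\rho\right\}>0,
\]
and let $\zeta\ge0$ be a smooth function, equal to $1$ for $y\le e_2+2\rho$ and to $0$ for $y\ge e_2+3\rho$. We let $\psi'$ grow linearly from $0$ to a value $H$ on $[e_2-2\rho,e_2-\rho]$, remain equal to $H$ on $[e_2-\rho,e_2+\rho]$, and continue as
\[
\psi'(y)=\beta+(H-\beta)\,e^{-k(y-e_2-\rho)/\eps}\,\zeta(y),\qquad y\ge e_2+\rho .
\]
The requirement $\psi=L$ to the right of $J$ gives
\[
H=\frac{2L(e_2)}{5\rho}+\frac{2\beta}5+O(\eps).
\]
We fix $\rho$ so small that $H>|\beta|+1$. Then $\psi'\ge\beta$ on $[e_2-\rho,1]$. The right side of \eqref{sym} splits into four parts.

\begin{enumerate}[a)]
\item The integral of $a\psi''$ over $[e_2-2\rho,e_2-\rho]$ is nonnegative. By Lemma \ref{L2} it is at least $e^{-(E+o(1))/\eps}$ for $t\ge\tau/2$.
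\item On $J'=[e_2+\rho,e_2+3\rho]$ we have $a\psi''\ge-k(\psi'-\beta)-Ce^{-k\rho/\eps}$. Since $S=E$ on $J'$, the integral over $J'$ is at least $-k\int_{J'}(\psi'-\beta)\,dv_t$, up to a negligible term.
\item A contributing pair with $z\ge x_2-\rho/2$ has $y\ge e_2-\rho/2$, so its integrand $(\psi'(y)-\beta)K(z-y)$ is nonnegative. For $y\in J'$, the integral of $K(z-y)\,v_t(dz)$ over these $z$ tends uniformly to $m_2K(x_2-y)\ge2k$. Hence these pairs compensate the negative term in b).
\item The remaining contributing pairs satisfy \eqref{pairs}. Those with a point in $J$ are negligible by $(*)$. For the others the integrand is $-\beta K(z-y)$. This is nonnegative if $3$ is active, and otherwise these pairs are negligible by $(*)$.
\end{enumerate}
This proves \eqref{goal}.

\emph{Case 4: $2$ is active and $1$ is not.} Reflect the opinion axis, and apply Case 3 to the affine function $-L(-y)$. If $\tilde\psi$ is the resulting test function, then $\psi(y)=\tilde\psi(-y)+L(y)$ satisfies \eqref{goal}, because $\int L\,dv_t$ is constant.
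\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.}
By Lemma \ref{L1} and induction, the measures $v^\eps_{n\tau}$ are confined up to the exit from $\CK$, and the segments have length at most $e^{-c/\eps}$.

Fix $\xi\in\CK$. There are at most two active vectors at $\xi$, and they are independent. The cone which they generate is therefore the intersection of the cones $\{\ell_1\ge0,\ \ell_2\ge0\}$, where $\ell_1,\ell_2$ are independent linear forms, positive on the active vectors. Fix such a pair. Lemma \ref{L3} holds along every sequence of states tending to $\xi$. Hence there is a neighborhood of $\xi$ such that, for small $\eps$, both $\ell_1$ and $\ell_2$ increase by at least $1/\tau$ along each segment starting in it. Covering $\CK$ by finitely many such neighborhoods gives the lower bound on the lengths.

It also follows that the derivative of a limit curve, wherever it exists, belongs to the cone generated by the active vectors. On $\{\ell_1\ge0,\ \ell_2\ge0\}$ the form $\ell_1+\ell_2$ is comparable to the norm. So the speed of the limit curve is bounded below, uniformly on $\CK$. We obtain \eqref{incl} by changing the parameter so that the coefficients of the active vectors add up to one.
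\hfill$\square$

\section{A cycle of the reduced dynamics}\label{cyc}

The definitions of admissible states and reduced paths make sense also for the step function
\begin{equation}\label{step}
P_\vt=2\vt^{-2}\,\mathbf 1_{[0,\vt]}+\vt\,\mathbf 1_{[0,\Delta]},\qquad 0.55\le\Delta\le0.6 .
\end{equation}
We study this case first and smooth the function afterwards. Until the end of the proof of Lemma \ref{L4}, the symbols $o(1)$ and $O(\cdot)$ refer to $\vt\to0$, and all constants are uniform in $\vt$ and $\Delta$.

Write $w_1=-x_1$ and $w_2=x_2$. Since $h$ is even,
\[
E_i=m_i\varphi(w_i),\qquad \varphi(w)=\int_0^\Delta K(r)h(w-r)\,dr .
\]
By \eqref{step}, $\varphi\to h$ in $C^3([0.4,0.7])$. We use the coordinates $M$ and $A=x_2+\Delta\log M$, in which
\begin{equation}\label{V}
V_1=\partial_M,\qquad V_2=-\partial_M+\frac g{m_2}\,\partial_A,\qquad V_3=-\frac1{m_2}\,\partial_A .
\end{equation}
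From $w_2=A-\Delta\log M$ and $m_2w_2-m_1w_1=m$ we find
\[
\partial_Mw_1=\frac{g+\Delta}{m_1},\qquad \partial_Mw_2=-\frac\Delta{m_2},\qquad \partial_Aw_1=\frac{m_2}{m_1},\qquad \partial_Aw_2=1 .
\]
As $g=w_1+w_2-2\Delta$, this gives
\begin{equation}\label{Vg}
V_1g=\frac{g+\Delta}{m_1}-\frac\Delta{m_2},\qquad V_2g=\frac{g+\Delta}{m_2}-\frac\Delta{m_1},\qquad V_3g=-\frac1{m_1m_2}.
\end{equation}
The function $u=m_2\varphi(w_2)-m_1\varphi(w_1)$ equals $E_2-E_1$, and is smooth also across $g=0$. With $\varphi_i=\varphi(w_i)$ and $\varphi_i'=\varphi'(w_i)$, its derivatives are
\begin{equation}\label{uM}
u_A=m_2(\varphi_2'-\varphi_1'),\qquad u_M=\varphi_1-(g+\Delta)\varphi_1'+\varphi_2-\Delta\varphi_2' .
\end{equation}

\medskip
\noindent\emph{The base point.} We work near the point $(M_0,A_0)$ defined by
\[
w_1=\Delta-\tfrac1{20},\qquad w_2=\Delta+\tfrac1{20},\qquad m_1\varphi_1=m_2\varphi_2=:E_0 .
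\]
These relations also fix the mean, which we call $m_0$. At the base point $g=u=0$ and $m_1/m_2\ge1+c$. Thus $\Gamma:=\Delta/m_2-\Delta/m_1\ge c$, and $u_A\ge c$ by the convexity of $h$. Moreover
\[
E_0=(2-w_1^2-w_2^2)^{-1}+o(1)\in(0.7,0.8).
\]
All states with $g>0$ within distance $O(\vt^2)$ of the base point are admissible. Indeed, for them $S=E_0+o(1)$ on $B$, $B\supset[-0.2,0.3]$, and $w_i+\Delta\ge1.05-o(1)$.

Differentiating \eqref{uM} at the base point, we get
\[
u_{MM}=\frac\Delta{m_2}k(w_2)-\frac\Delta{m_1}k(w_1)+\Gamma\varphi_1',\qquad k=\Delta\varphi''-\varphi' .
\]
Now $h'=2wh^2$, $h''=(2+6w^2)h^3$ and $h'''=24w(1+w^2)h^4$. For $0.5\le w\le0.65$ we have
\[
\Delta h''\ge1.9\,h^3>h',\qquad \Delta h'''\ge8\,h^4>h''.
\]
So $k$ is positive and increasing on this interval when $\vt$ is small. Since $m_2<m_1$, it follows that $u_{MM}\ge c$. The numbers
\[
\kappa=\frac{u_{MM}}{2u_A},\qquad \mu=\frac\Gamma{2m_2},\qquad \Lambda=7(\kappa+\mu),
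\]
evaluated at the base point, are therefore bounded above and below by positive constants.

We now choose $\Delta$. At the base point,
\[
u_M=\sum_{i=1}^2\frac{1-w_i^2-2\Delta w_i}{(1-w_i^2)^2}+o(1).
\]
The sum equals $0.2/0.75^2-0.02/0.64^2>0$ for $\Delta=0.55$, and $0.0375/0.6975^2-0.2025/0.5775^2<0$ for $\Delta=0.6$. By the intermediate value theorem, for each small $\vt$ we can fix $\Delta\in(0.55,0.6)$ such that
\[
u_M=\Lambda\,u_A\,\vt^2\quad\text{at the base point}.
\]

Introduce the rescaled coordinates and the parabola
\[
X=\frac{M_0-M}{\vt^2},\qquad Y=\frac{A-A_0}{\vt^4},\qquad F(X)=\Lambda X-\kappa X^2 .
\]
The function $F$ is increasing for $X\le3$. Let $F_*$ be its maximum, and let $X_*$ be the positive root of $F=-2$. On the box
\[
\mathcal R=\{-1\le X\le X_*,\ -1\le Y\le F_*+2\},
\]
Taylor's formula gives
\begin{equation}\label{normal}
g=\Gamma\vt^2X+O(\vt^4),\qquad \frac{u}{\vt^4\,u_A(M_0,A_0)}=Y-F(X)+o(1),
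\end{equation}
the second relation holding in $C^1(\mathcal R)$. By \eqref{V}, in the coordinates $(X,Y)$,
\begin{equation}\label{VXY}
\vt^2V_1=(-1,0),\qquad \vt^2V_2=(1,\ 2\mu X+o(1)),\qquad m_2\vt^4V_3=(0,-1).
\end{equation}
Since $2\mu X-F'(X)\le-(\kappa+\mu)$ for $X\le3$, we obtain
\begin{equation}\label{V2u}
V_2u<0\quad\text{on }\mathcal R\cap\{X\le3\}.
\end{equation}

\medskip
\noindent\emph{The third exponent.} Consider a state in $\mathcal R$ with $g>0$, and put $\sigma_i(r)=m_i\int_0^rK(s)h(w_i-s)\,ds$. Then
\[
E_3=\min\left\{\sigma_1(r_1)+\sigma_2(r_2):\ r_1+r_2=\Delta+g,\ g\le r_1,r_2\le\Delta\right\}.
\]
If both $r_i\ge\vt$, the sum is at least $E_1+E_2-O(\vt)>\bar E$. To decide which indices are active, we may thus replace $E_3$ by $\min(E_1+d_1,E_2+d_2)$, where
\[
d_1=\min_{g\le r\le\vt}\left[\sigma_2(r)+\sigma_1(\Delta+g-r)-\sigma_1(\Delta)\right]
\]
and $d_2$ is defined symmetrically. Let $f_i$ be the value of $m_i\Delta\,h(1/20)$ at the base point. The bracket in the definition of $d_i$ equals
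\[
(1+o(1))\,E_0\vt^{-2}r^2-(1+o(1))\,\vt f_i\,(r-g).
\]
Without the factors $1+o(1)$, its minimum over all real $r$ is $\vt f_i(g-g_i)$, attained at $r=2g_i$, where
\[
g_i=\frac{f_i}{4E_0}\,\vt^3 .
\]
Hence, for each fixed $\delta>0$ and small $\vt$,
\begin{equation}\label{sign}
d_i>0\ \text{ if }g\ge(1+\delta)g_i,\qquad d_i<0\ \text{ if }g\le(1-\delta)g_i .
\end{equation}
The important point is that $g_1/g_2=f_1/f_2\ge1+c$. In the region $g\ge\bar g:=(g_1+g_2)/2$ we therefore have $d_2>0$. In this region, \emph{the active indices are the positions of the smallest entries of the triple $(0,u,d_1)$.}

The bracket is strictly convex in $r$. If $g\le\frac32g_1$, the minimum defining $d_1$ is attained at an interior point $r=(2+o(1))g_1$. Then $d_1$ is a $C^1$ function of $(g,m_i,w_i)$, whose derivatives are those of the bracket at fixed $r$. The derivative in $g$ is $(1+o(1))\vt f_1$, and the others are $O(\vt^4)$. By \eqref{Vg},
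\begin{equation}\label{Vd}
V_1d_1<0,\qquad V_2d_1>0,\qquad -C\vt\le V_3d_1\le-c\vt\qquad\text{for }g\le\tfrac32g_1 .
\end{equation}

\medskip
\noindent\emph{The loop.} Let
\[
\Sigma=\left\{\tfrac12\le X\le\tfrac32,\quad F(\tfrac74)\le Y\le F_*+1\right\},
\]
regarded as a subset of the $(M,N)$-plane. For a curve starting in $\Sigma$, let $s_1$ be the first time at which $X=2$, and let $s_2$ be the first time after $s_1$ at which $X=1$. We say that the curve \emph{completes a loop} at time $s_2$ if both times exist, only the index $2$ is active at time $s_1$, only the index $1$ is active at time $s_2$, and at time $s_2$ the curve is in the interior of $\Sigma$.

\begin{lem}\label{L4}
Let $\vt$ be small, and take the function $P_\vt$ and the mean $m_0$. There exist $s_*>0$ and a compact set $\CK_0$ of admissible, nontriple states with the following property. Every reduced path starting in $\Sigma$ stays in $\CK_0$ until it completes a loop, and it cannot be continued up to time $s_*$ without having completed one.
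\end{lem}

\begin{proof}
We follow an arbitrary reduced path through four stages. In each of them it stays in $\mathcal R\cap\{g\ge\bar g\}$, and the duration is bounded independently of the path.

\emph{Stage 1: the first party loses members.} On $\Sigma$ we have $d_1>0$ and $u\ge c\vt^4$, by \eqref{normal} and \eqref{sign}. Only $1$ is active, so $Y$ is constant and $X$ decreases. The bound $u\ge c\vt^4$ persists, because $F$ is increasing. The stage ends when $d_1=0$. At that moment $g=(1+o(1))g_1$, and hence $X=o(1)$.

\emph{Stage 2: the parties attract each other.} As long as $d_1<u$, the index $2$ is not active. By \eqref{Vd}, both $V_1$ and $V_3$ decrease $d_1$. So $d_1$ becomes negative at once, and then only $3$ is active. Along $V_3$ the coordinate $X$ is constant, $u$ decreases at a rate of order one, and $d_1$ decreases at a rate of order $\vt$. After a time of order $\vt^4$ the path reaches a point where
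\[
-C\vt^5\le u=d_1\le-c\vt^5 .
\]
Meanwhile $g$ has changed by $O(\vt^4)=o(g_1)$, so that $\bar g<g<\frac32g_1$ throughout. At the end of the stage $Y=o(1)$, by \eqref{normal}.

\emph{Stage 3: the second party loses members.} As long as $u<0$, the index $1$ is not active. At the point just reached, both $V_2$ and $V_3$ decrease $u-d_1$, by \eqref{V2u} and \eqref{Vd}. So $u<d_1$ at once, and then only $2$ is active. Along $V_2$ the function $u$ decreases and $g$ increases. The function $d_1$ increases while $g\le\frac32g_1$, and is positive afterwards. Thus only $2$ is active up to and including the time $s_1$ at which $X=2$.

\emph{Stage 4: the return.} As long as $X\ge1$, we have $d_1\ge c\vt^3$, so $3$ is not active and $Y$ is nondecreasing. The coordinates $X$ and $Y$ can increase only where $2$ is active, that is, where $u\le0$. At such points $Y\le F(X)+o(1)$. It follows that $Y\le F_*+o(1)$ and $X<X_*$ during this stage. By \eqref{VXY}, the function $Y-\mu X$ increases at a rate at least $\frac12\mu\vt^{-2}$ along both $V_1$ and $V_2$. So $X=1$ is reached at a bounded time $s_2$.

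Let $s'$ be the last time before $s_2$ at which $X=2$. Since $X$ can decrease only where $1$ is active, we have $u\ge0$ at time $s'$. Therefore
\[
F_*+o(1)\ge Y(s_2)\ge Y(s')\ge F(2)-o(1)>F(\tfrac74).
\]
At time $s_2$ the path is thus in the interior of $\Sigma$, where only $1$ is active.

In all four stages $|u|+|d_1|\ge c\vt^5$. We take for $\CK_0$ the set of points of $\mathcal R\cap\{g\ge\bar g\}$ which satisfy this inequality.
\end{proof}

From now on $\vt$ and $\Delta$ are fixed.

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.}
\emph{Step 1: smoothing.} We shall use the following observation twice.
\begin{quote}
$(**)$ Suppose that curves starting in $\Sigma$ converge uniformly to a reduced path which completes a loop before the end of its interval of definition. Then the curves eventually complete a loop, and their times $s_1,s_2$ converge to those of the limit.
\end{quote}
Indeed, along the limit $X$ is strictly monotone near $s_1$ and $s_2$, and the other conditions are open. This remains true if the means and the compromise functions of the curves vary, provided that the exponents $E_j$ converge uniformly.

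Let $\CK$ be a compact neighborhood of $\CK_0$ in the $(M,N)$-plane, consisting of admissible, nontriple states. The functions $S_i$ and $E_j$ depend continuously on the mean and on $P\in L^1(0,\Delta)$. Hence $\CK$ keeps these properties when $m$ is close to $m_0$ and $P$ is a bounded confidence function with threshold $\Delta$, close to $P_\vt$ in $L^1$.

We claim that, for $(m,P)$ close enough to $(m_0,P_\vt)$, every reduced path from $\Sigma$ stays in the interior of $\CK$ until it completes a loop, and cannot reach time $s_*+1$ without completing one. Otherwise, take a sequence of counterexamples, stopped at $\partial\CK$ or at time $s_*+1$. A subsequence converges uniformly. An index which is inactive at a state is inactive for all nearby data, so the limit is a reduced path for $(m_0,P_\vt)$. By Lemma \ref{L4} it completes a loop before its end, and $(**)$ gives a contradiction.

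We fix such a smooth $P$, and a small compact interval $\CM$ around $m_0$ on which the claim holds.

\emph{Step 2: the return map.} Let $\CS$ be the set of confined measures $v$ with mean in $\CM$ and $\xi(v)\in\Sigma$. Let $\CS^\circ\subset\CS$ consist of the strictly confined ones with $\xi(v)\in\operatorname{int}\Sigma$. The integrals in \eqref{conf} are continuous functions of $v$. So $\CS$ is compact, and $\CS^\circ$ is relatively open among the measures with mean in $\CM$.

For $v\in\CS$, let $\hat\xi(t)$ be the piecewise linear function with $\hat\xi(n\tau)=\xi(Q_{n\tau}v)$. Let $T_1(v)$ and $T(v)$ be the times $s_1$ and $s_2$ of this curve. We claim that, for $\eps$ small and all $v\in\CS$:
\begin{enumerate}[a)]
\item $\hat\xi$ completes a loop, $\tau\le T(v)\le C\tau^2$, and $\xi(Q_tv)\in\CK$ for $t\le T(v)$;
\item $X(\hat\xi(t))$ is strictly monotone near $T_1(v)$ and near $T(v)$;
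\item $Q_{T(v)}v\in\CS^\circ$.
\end{enumerate}
It is enough to verify this along a subsequence of any sequence $\eps\to0$, $v^\eps\in\CS$. By Theorem \ref{T3} and the Arzel\`a--Ascoli theorem, we may assume that the polygons converge to a reduced path. By Step 1 this path completes a loop of bounded length in the interior of $\CK$. Then $(**)$ and the bounds on the segments give a); note that $|\xi(Q_tv)-\hat\xi(t)|\le2e^{-c/\eps}$ by Lemma \ref{L1}. Lemma \ref{L3}, with $\ell=-M$ near $T_1$ and $\ell=M$ near $T$, gives b). The states $\xi(Q_{T(v)}v)$ converge to an interior point of $\Sigma$. Finally, applying Lemma \ref{L1} repeatedly, with steps of length in $[\tau/2,\tau]$, shows that $Q_tv$ is strictly confined for $\tau/2\le t\le T(v)$. This proves c).

Fix a small $\eps$. The curve $\hat\xi$ depends continuously on $v$, and by b) it crosses the two levels strictly. Hence $T_1$ and $T$ are continuous on $\CS$. We have obtained a continuous map
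\[
\Psi:\CS\to\CS^\circ,\qquad \Psi(v)=Q_{T(v)}v .
\]

\emph{Step 3: persistent oscillations.} Between the times $T_1(v)$ and $T(v)$, the quantity $M=\int\chi\,dv_t$ changes by at least $\frac34\vt^2$. By \eqref{vB}, $v_t([0,1])$ then changes by at least $\frac12\vt^2$. Iterating $\Psi$, we see that this happens again at arbitrarily large times. This proves part 2), with $\mathcal U$ the set of measures in $\CS^\circ$ whose mean is interior to $\CM$. The set $\mathcal U$ is open, and it is nonempty because it contains measures $\nu_\xi$.

\emph{Step 4: periodic solutions.} Fix $m\in\CM$, and let $\CP_m$ be the compact convex set of measures with mean $m$. Since $\CS$ need not be convex, we first construct a continuous map of $\CP_m$ into it.

The set $\Sigma$ is homeomorphic to a square, so there is a retraction $\pi:\R^2\to\Sigma$. Choose a continuous function $\theta:\CP_m\to[0,1]$, equal to $1$ on the compact set $\Psi(\CS\cap\CP_m)$ and to $0$ outside $\CS^\circ$. Put
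\[
r(v)=\theta(v)\,v+(1-\theta(v))\,\nu_{\pi(\xi(v))}.
\]
If $\theta(v)=0$, clearly $r(v)\in\CS$. If $\theta(v)>0$, the two measures on the right belong to $\CS$ and have the same state. For a fixed state the conditions \eqref{conf} are convex, so again $r(v)\in\CS$.

By Schauder's theorem, $\Psi\circ r:\CP_m\to\CP_m$ has a fixed point $v$. It lies in $\Psi(\CS\cap\CP_m)$, so $r(v)=v$ and $Q_{T(v)}v=v$. This periodic solution oscillates as in Step 3. Its minimal period is at most $C\tau^2$. It is at least $\tau$, since the state changes by at most $e^{-c/\eps}$ in time $\tau$. By Lemma \ref{L1} and \eqref{adm}, the drift at $\pm1$ is bounded away from zero, so Theorem \ref{wp} shows that the solution is a smooth positive density.

Dividing $P$ and $\lambda$ by $P(0)$ completes the proof.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
We keep $\CS$ and $T$, in the new unit of time. Let $\tilde Q_t$ be a continuous semiflow on $\CP$ which preserves the mean. Suppose that $W_1(\tilde Q_tv,Q_tv)$ is small, uniformly for $v\in\CS$ and $t\le\max T$. Since $\Psi(\CS)$ is a compact subset of $\CS^\circ$, the map $v\mapsto\tilde Q_{T(v)}v$ still sends $\CS$ continuously into $\CS^\circ$. Along the way $M$ still changes by at least $\frac12\vt^2$. The iteration of Step 3 and the fixed point argument of Step 4 then apply to $\tilde Q_t$.

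In case 1) the required closeness is \eqref{dep}. In case 2), the map which sends $f$ to the law of $y'$ in \eqref{binary}, with $y,z$ independent of law $f$, preserves the mean and is Lipschitz for $W_1$. So \eqref{Bol} defines a continuous, mean-preserving semiflow. As $\gamma\to0$ we have $D_\gamma^2\to1-y^2$ uniformly. For $\psi\in C^3(\bar\CI)$, Taylor's formula then gives
\[
\gamma^{-1}\langle\psi(y')-\psi(y)\rangle\to a(y)\psi''(y)-K(y-z)\psi'(y),
\]
uniformly in $y$ and $z$. Consequently the solutions of \eqref{Bol} are equicontinuous in time, and each of their limits as $\gamma\to0$ solves \eqref{weak}. By Theorem \ref{wp} and the compactness of $\CP$, the semiflows converge to $Q_t$, uniformly in the initial datum and on bounded time intervals.
\hfill$\square$

\section{The case of a monotone compromise}\label{mono}

In our example the force $K(r)=rP(|r|)$ decreases at some distances. If instead it grows at a definite rate, as it does for $P\equiv1$, convergence holds for all values of $\lambda$ and $m$. We include the short proof for comparison. It is an $L^1$ version of the usual coupling argument for granular media equations (cf.\ \cite{Mal}).

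\begin{thm}\label{T4}
Let $P\ge0$ be Lipschitz continuous, and assume that $K'\ge\kappa_0>0$ a.e.\ on $(0,2)$. Then, for every $\lambda>0$ and $m\in\CI$, equation \eqref{FP} has a unique steady state $v_\infty$ with mean $m$, and every solution with mean $m$ satisfies
\[
W_1(v_t,v_\infty)\le e^{-\kappa_0t}\,W_1(v_0,v_\infty).
\]
\end{thm}

\begin{proof}
Represent two solutions with mean $m$ by processes $Z,\tilde Z$ with the same noise, optimally coupled at time zero. Let $(Z_*,\tilde Z_*)$ be an independent copy, and put $D=Z-\tilde Z$, $D_*=Z_*-\tilde Z_*$. By \eqref{YW} and the oddness of $K$,
\begin{align*}
\frac d{dt}\mathbb E|D|&=-\frac12\,\mathbb E\left[(\sgn D-\sgn D_*)\left(K(Z-Z_*)-K(\tilde Z-\tilde Z_*)\right)\right]\\
&\le-\frac{\kappa_0}2\,\mathbb E\left[(\sgn D-\sgn D_*)(D-D_*)\right]=-\kappa_0\,\mathbb E|D|,
\end{align*}
where the last equality uses $\mathbb ED=0$. Thus $Q_t$ contracts $\CP_m$ by the factor $e^{-\kappa_0t}$, and the conclusion follows from Banach's fixed point theorem.
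\end{proof}

\section{Conclusions}\label{concl}

A symmetric compromise cannot produce periodic solutions by itself, or together with a noise of constant strength. We have shown that it can when it is combined with the opinion-dependent self-thinking of the kinetic model, however weak the latter is. The trend to equilibrium established in \cite{EM10,FPTT19} for constant compromise extends to uniformly increasing forces, but it fails in the class of bounded confidence functions, at both the Fokker--Planck and the Boltzmann level.

Some questions remain open. We have found an open set of solutions which oscillate forever, and periodic orbits inside the same trapping region. We have not proved that the periodic orbit with a given mean is unique or asymptotically stable. Our function $P$ has two levels of confidence, and we do not know whether oscillations occur for the single step $P=\mathbf 1_{[0,\Delta]}$. It would also be interesting to extend Theorem \ref{T3} to three or more parties, for which the reduced dynamics is no longer planar.

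\end{document}
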